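\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\PP}{{\rm P}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Icosahedra and spherical harmonics of every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
By an {\it icosahedron} we mean the twelve vertices of a regular icosahedron inscribed in the unit sphere. Hitchin \cite{H1} proved that the nodal set of a spherical harmonic of degree three contains at most two icosahedra, with one exception. In polar coordinates $(\theta,\lambda)$ the exception is $P_3^1(\cos\theta)\cos\lambda$, which vanishes on every icosahedron with a vertex at the pole. Complex cubics are treated in \cite{H2}. Both papers rest on geometry peculiar to cubics, and here we ask the same question in every degree.

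There are further exceptions. The icosahedral group has no invariant harmonic of degree $8$ or $14$, so a harmonic of one of these degrees sums to zero over any icosahedron (compare \cite{BOT}). If $m$ is a positive multiple of $5$, then $P_\ell^m(\cos\theta)\cos m\lambda$ vanishes at the poles and takes a single value at the other ten vertices of an upright icosahedron. That value must be zero. We shall see that no other degree admits infinitely many icosahedra.

Recall that a real harmonic of degree $\ell$ has $2\ell$ zeros on the null conic $(x,x)=0$. They form conjugate pairs, each orthogonal to a real axis. These are its $\ell$ {\it Maxwell axes}, counted with multiplicity.

\medskip
\noindent{\bf Theorem}: {\it Let $f\ne0$ be a real spherical harmonic of degree $\ell\ge1$.
\begin{itemize}
\item If $\ell\ne3,8,14$, the nodal set of $f$ contains at most $\ell(\ell-1)(2\ell-1)/15$ icosahedra.
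\item Let $\ell=3,8$ or $14$. If $f$ is a combination of the $P_\ell^m(\cos\theta)e^{\pm im\lambda}$ about some axis, with respectively $m=1$, $m=5$ or $m\in\{5,10\}$, then every icosahedron with a vertex on that axis lies on the nodal set.

For any other $f$ of these degrees the bound above holds, except possibly when $f$ has two Maxwell axes each of multiplicity $3$ (for $\ell=8$) or each of multiplicity $4$ or $9$ (for $\ell=14$).
\end{itemize}}

For $\ell=3$ this gives Hitchin's bound of two and his exceptional family. His criterion for the exact number is discussed in the Appendix. We have not settled the residual cases in degrees $8$ and $14$, and we do not claim that the bound is sharp for $\ell>3$. No constant bound is possible, since any $\fl{\ell/3}$ icosahedra lie on a nodal set of degree $\ell$.

The proof begins with orbits of binary forms, as studied by Aluffi and Faber \cite{AF}, which turn the problem into one about zeros of associated Legendre functions. We then play a real lower bound against $p$-adic upper bounds. Deng \cite{D} used a comparison of this kind to prove the irreducibility of the Legendre polynomials, where $m=0$. Here $m$ is unrestricted. Newton polygons were applied to Legendre polynomials by Wahab \cite{W}, and Mangoubi and Weller Weiser \cite{MW} studied $P_\ell^m(1/\sqrt3)=0$ by a $2$-adic lifting like the $5$-adic one in Section~\ref{vertex}.

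\section{Binary forms}
Let $0\le k\le\ell$, $m=\ell-k$ and $k'=\ell+m$. Put $y=(1-t^2)/4$ and
$$A(z)=1+tz-yz^2=(1+tz/2)^2-z^2/4,\qquad A^\ell=\sum_jT^\ell_j(t)z^j.$$
Then $T_k^\ell$ is the Jacobi polynomial $P_k^{(m,m)}$ (see \cite{Sz}). Its zeros are simple and lie in $(-1,1)$, its derivative is $\frac12(k'+1)T^\ell_{k-1}$, and $P_\ell^m$ is a multiple of $y^{m/2}T_k^\ell$. Expanding the second form of $A$ gives, in fact for all $k\le2\ell$,
$$2^kT_k^\ell=\sum_j(-1)^j\binom\ell j\binom{2\ell-2j}{k-2j}t^{k-2j}=\binom{2\ell}kt^kg(t^{-2}),$$
where
\begin{equation}\label{gamma}
g(w)=\sum_j\gamma_jw^j,\qquad \gamma_j=\frac{(-1)^j(2j-1)!!\binom k{2j}}{(2\ell-1)(2\ell-3)\cdots(2\ell+1-2j)}.
\end{equation}
A prime power dividing $\binom{2\ell}k$ is at most $2\ell$. So, with $v$ the $p$-adic valuation,
\begin{equation}\label{ratio}
v(\gamma_j)\ge-\log_p2\ell,\qquad \gamma_j=-\frac{(k-2j+2)(k-2j+1)}{2j(2\ell+1-2j)}\,\gamma_{j-1}.
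\end{equation}

Fix an icosahedron $I=\{\pm a_1,\dots,\pm a_6\}$. Call $(\ell,k)$ {\it exceptional}, with {\it axis} the real unit vector $u$, if one of the following holds:
\begin{itemize}
\item $u\in I$ and $T_k^\ell(1/\sqrt5)=0$;
\item $u\notin I$ and all six numbers $t_i=(u,a_i)$ are zeros of $T_k^\ell$.
\end{itemize}
Restriction to the null conic identifies complex harmonics with binary forms of degree $2\ell$, equivariantly for $G=SO(3,\C)\cong PGL(2,\C)$.

\begin{prp}\label{limit}
Suppose a complex harmonic with divisor $k'[\xi]+k[\eta]$ on the null conic vanishes on $I$. Then $k>0$, $[\xi]\ne[\eta]$, and $(\ell,k)$ is exceptional with axis orthogonal to $\xi$ and $\eta$.
\end{prp}
\begin{prf}
The harmonic $(\xi,x)^\ell$ does not vanish on $I$, which gives the first two statements. Let $(u,u)=1$ with $u$ orthogonal to $\xi$ and $\eta$. Comparing divisors, our harmonic is a multiple of $(\xi,x)^mT_k^\ell((u,x))$ on the sphere. Only one real axis is orthogonal to $\xi$, so at least five of the $(u,a_i)$ are zeros of $T_k^\ell$. They are real, so $u$ is real, and $(\xi,a_i)=0$ only when $a_i=\pm u$.
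\end{prf}

\begin{prp}\label{count}
Suppose that $f$ has at most one Maxwell axis whose multiplicity $k$ makes $(\ell,k)$ exceptional. Then either the nodal set contains at most $\ell(\ell-1)(2\ell-1)/15$ icosahedra, or there is such a Maxwell axis $e$, and an axis $u$ of $(\ell,k)$, such that $f$ vanishes on $gI$ whenever $gu=e$.
\end{prp}
\begin{prf}
Consider the affine variety $Z=\{g\in G:f(gI)=0\}$, and a sequence $g_n\to\infty$ in $Z$. On passing to a subsequence, the $g_n^{-1}$ are represented by $2\times2$ matrices tending to one of rank one, with kernel $\zeta$ and image $[\xi]$. Then $g_n^{-1}z\to[\xi]$ for every point $z\ne\zeta$ of the conic, and we may assume $g_n^{-1}\zeta\to[\eta]$.

So $[f\circ g_n]$ tends to a harmonic as in Proposition~\ref{limit}, where $k\le\ell$ is the multiplicity of $\zeta$ as a zero of $f$. Thus $\{\zeta,\bar\zeta\}$ defines the Maxwell axis $e$ of the statement, and $g_n^{-1}e\to\pm u$. The regular map $g\mapsto g^{-1}e$ is therefore bounded on $Z$, hence constant on each irreducible component. A component of positive dimension must then be a whole coset $\{g:gu=e\}$.

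Suppose instead that $Z$ is finite and non-empty. Then the stabilizer of $[f]$ has finite order $s$. If the zeros of $f$ have multiplicities $k_i$, then by \cite[Proposition 1.3]{AF} the degree $\delta$ of the orbit closure satisfies
$$s\delta=(2\ell)^3-6\ell\sum k_i^2+2\sum k_i^3=6\sum_{h<i<j}k_hk_ik_j\le2\ell(2\ell-1)(2\ell-2).$$
A linear subspace meets the orbit closure in at most $\delta$ isolated points, so $|Z|\le s\delta$. Each icosahedron accounts for $60$ elements of $Z$.
\end{prf}

It remains to find the exceptional pairs.

\section{A product formula}
Let $t\ne0$ be a zero of $T_k^\ell$ and put $S=\sum_{j<k}T_j^\ell(t)z^j$. Then $S\equiv A^\ell$ modulo $z^{k+1}$, and comparing degrees gives
\begin{equation}\label{ode}
AS'-\ell A'S=cz^k,\qquad c=(k'+1)yT_{k-1}^\ell(t)\ne0.
\end{equation}
We estimate $c$ at every place.

Extend the $p$-adic valuation $v$ to $\overline\Q$. Call $q=p^i$, $i\ge1$, {\it bad} if
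$$v(c)-\tfrac12(k+1)\min(0,v(y))>i-1.$$
The left-hand side is at most the number of bad powers of $p$. We always write
$$a=\fl{\ell/q},\qquad b=\fl{k/q},\qquad b'=\fl{k'/q}.$$

\begin{lemma}\label{bad}
If $q$ is bad then $q\le2\ell$. If also $v(y)=0$, then $v(T_j^a(t))>0$ for all $j\ge0$ with $2a-b'\le j\le b$.
\end{lemma}
\begin{prf}
If $v(y)<0$, replace $z$ by $z/\sqrt y$, which multiplies $c$ by $y^{-(k+1)/2}$. Since $t^2+4y=1$, in all cases $A$ is now integral with non-constant reduction $\bar A$. From $(S/A^\ell)'=cz^k/A^{\ell+1}$ and $v(c)>i-1$ we see that $\bar S/\bar A^\ell$ is a power series in $z^q$. If $q>2\ell$ this forces $\bar S=\bar A^\ell$, contrary to $\deg S<\ell$.

If $v(y)=0$, then $\bar A$ has two distinct roots. The rational function $\bar S/\bar A^\ell$ is a $q$-th power over $\overline\F_p$, so $\bar S=\bar A^{\ell-aq}B^q$, and $B$ is a polynomial because $\ell-aq<q$. Then $q\deg B<2aq-k'$, so $\deg B<2a-b'$. On the other hand $B^q\equiv\bar A^{aq}$ modulo $z^{k+1}$, so $B\equiv\bar A^a$ modulo $z^{b+1}$.
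\end{prf}

With $\Lambda$ the von Mangoldt function, put
$$N=\frac{\ell!}{\fl{k/2}!\,\fl{k'/2}!},\qquad \nu(q)=a-\fl{b/2}-\fl{b'/2}\ge0,$$
so that $\log N=\sum\nu(q)\Lambda(q)$. Note that $|b+b'-2a|\le1$. When $y$ is a unit, the lemma has two consequences:
\begin{itemize}
\item[(A)] If $q$ is bad and $\nu(q)=0$, then $T^a_{2\fl{b/2}}(t)$ is not a unit. In particular $q\le k/2$.
\item[(B)] If $b=1$ and $b'$ is odd, then $\nu(q)=1$, and $q$ is not bad if $at$ is a unit.
\end{itemize}

Let $R$ be the primitive integral minimal polynomial of $y$, with degree $d$ and leading coefficient $\exp(dD)$. Its roots lie in $(0,1/4)$, and $\av{\cdot}$ denotes the mean over them. For integers $n_0,n_1$ with $n_0+n_1y\ne0$, integrality of the resultant gives
\begin{equation}\label{norm}
\av{\log|n_0+n_1y|}\ge-D.
\end{equation}
Let $\beta(q)$ be the proportion of the $p$-adic roots of $R$ for which $q$ is bad.

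\begin{prp}\label{product}
We have $m^2<\ell(\ell+1)(1-t^2)$, and
\begin{equation}\label{main}
\Sigma:=\sum_q(\beta(q)-\nu(q))\Lambda(q)\ge\tfrac12\big(kD-m\av{\log y}\big)-\ell\log2-\log(\ell+1).
\end{equation}
\end{prp}
\begin{prf}
With $t=\tanh\tau$, the bounded function $Y=y^{m/2}T_k^\ell$ satisfies $Y''+QY=0$, where $Q=4\ell(\ell+1)y-m^2$. At a zero $\tau_0>0$ we have $Q>0$, for otherwise $|Y|$ would be convex and unbounded beyond $\tau_0$.

Sonin's function $Y^2+Y'^2/Q$ has derivative $-Q'Y'^2/Q^2\ge0$ on $[0,\tau_0]$. At $\tau=0$ we have $|Y|=2^{-\ell}N$ for $k$ even and $|Y'|=2^{1-\ell}N$ for $k$ odd. At $\tau_0$ we have $|Y'|=2y^{m/2}|c|$. Hence
$$y^mc^2\ge4^{-\ell}N^2Q/(\ell+1)^2$$
at every root of $R$, and $\av{\log Q}\ge-D$ by (\ref{norm}). Factorizing the norm of $c^2\in\Q(y)$ gives
$$\av{\log|c|}\le-\tfrac12(k+1)D+\sum\beta(q)\Lambda(q),$$
and (\ref{main}) follows.
\end{prf}

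For Chebyshev's functions we use $\psi(x)<1.04x$ and $\psi(x)-\vartheta(x)<1.43\sqrt x$ from \cite{RS}, and
\begin{equation}\label{psi}
|\psi(x)-x|\le0.94\sqrt x\qquad(11<x\le10^{19})
\end{equation}
from \cite{Bu}. For larger $x$ we have $|\psi(x)-x|<0.012x$ by \cite[Theorem 4]{RS}. In our two applications of (\ref{psi}) this adds at most $0.04\ell$ when $\ell>10^{19}$, where the margin exceeds $0.07\ell$, so we do not mention it again.

\section{The axis through a vertex}\label{vertex}
Let $E(\ell,k)=5^{k/2}T_k^\ell(1/\sqrt5)$. This is the coefficient of $z^k$ in $(1+z-z^2)^\ell$.

\begin{prp}\label{vert}
For $k\le\ell$, $E(\ell,k)=0$ exactly when $(\ell,k)$ is $(3,2)$, $(8,3)$, $(14,4)$ or $(14,9)$.
\end{prp}

We first bound $\ell$.

\begin{lemma}\label{range}
If $E(\ell,k)=0$ then $5m^2<4\ell(\ell+1)$. Moreover either $\ell<800$, or $\ell<1500$ and $1/4<m/\ell<3/7$.
\end{lemma}
\begin{prf}
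Here $y=1/5$, and Proposition~\ref{product} gives the first claim and
$$\Sigma\ge0.1115\ell-\log(\ell+1).$$
When $k>2\ell/3$ we replace $\nu$ by $\nu'(q)=a-b-\fl{m/q}$. This increases $\Sigma$ by $\log(N/\binom\ell m)$, and $N\ge\binom\ell{\lceil k/2\rceil}\ge\binom\ell m$. If $\nu'(q)=0$ then $b+b'\ge2a$. So a power of $p\ne5$ contributes positively only if $p$ divides $E(a,j)$, where $j=2\fl{b/2}$ for $k\le2\ell/3$ and $j=b$ otherwise. This requires $a\ge2$.

For $(a,j)=(3,2)$ and $p>5$ we must also have $b'=4$, by Lemma~\ref{bad} and $E(3,1)=3$. Then $q$ lies in
$$J_+=(k'/5,k/2]\ \hbox{ if }k\le2\ell/3,\qquad J_+=(k'/5,m]\ \hbox{ otherwise}.$$
This interval is empty unless $1/4<m/\ell<3/7$.

Suppose $k\ge3\ell/4$. The ratio $\binom\ell{i}/\binom\ell{i-1}$ is at least $5/3$ for $i\le3\ell/8$, so the increase in $\Sigma$ is at least $(\ell/8-1)\log(5/3)$. Apart from $E(3,2)$, the $E(a,j)$ with $j\le a\le6$ involve only the primes $2,3,5,11,41$. Count all $q\le\ell/7$, the powers of $5$ in $(\ell/7,2\ell]$, and the powers of the other four primes in $(\ell/7,\ell/2]$. This gives
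$$0.175\ell-0.52-\log(\ell+1)\le0.1486\ell+\log(2^2\cdot3^2\cdot5^2\cdot11\cdot41),$$
which is false for $\ell\ge800$.

Suppose $k<3\ell/4$. Among the $E(a,j)$ with $a\le13$ and $j<3(a+1)/4$, the only ones divisible by a prime greater than $13$ are
$$E(3,2)=E(8,3)=0,\qquad E(10,5)=-12\cdot19,\qquad E(12,9)=-44\cdot37.$$
The pairs $(8,3)$ and $(10,5)$ do not occur, since $j$ is even or $j\ge\fl{2a/3}$. The powers of $5$ in $(\ell/14,2\ell]$ and of $2,3,7,11,13,37$ in $(\ell/14,\ell/2]$ have total weight at most
$$\log(2^3\cdot3^2\cdot5^3\cdot7\cdot11\cdot13\cdot37)<19.7.$$
If $J_+$ is empty, then $\Sigma\le0.0743\ell+19.7$, and again $\ell<800$.

Otherwise put $J_-=(\max(k'/4,k/2),k'/3]$. On $J_-$ we have $(a,b,b')=(2,1,3)$ and $\nu=\nu'=1$, and by (B) only powers of $2$ or $5$ can be bad. The length of $J_-$ exceeds that of $J_+$ by at least $\ell/24$. Their four endpoints are at most $2\ell/7$, $\ell/3$, $3\ell/8$ and $10\ell/21$. So by (\ref{psi})
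$$\Sigma\le0.0743\ell+19.7-\ell/24+2.27\sqrt\ell,$$
which forces $\ell<1500$.
\end{prf}

Proposition~\ref{vert} is now a finite statement, which could be checked by expanding $(1+z-z^2)^\ell$. The following congruences bring it within reach of hand calculation.

\medskip
\noindent{\bf Proof of Proposition~\ref{vert}:}
We solve $g(5)=0$ with $\ell<1500$, taking $p=5$. Since $E(\ell,k')=\pm E(\ell,k)$, we may exchange $k$ and $k'$, which changes the sign of $m$. Some $j\ge1$ has $v(5^j\gamma_j)\le0$. By (\ref{ratio}) $j\le4$, and then (\ref{gamma}) shows that, for an integer $L$,
$$2\ell-1=5L,\qquad2\ell-3=25L\qquad\hbox{or}\qquad2\ell-5=625L.$$
In these three cases $Lg(5)$ is congruent modulo $5$ to $L-\binom k2$, $L-\binom k4$ and $L-\binom k6$. Up to the exchange, this leaves the classes in the first two columns of the table below.

In these classes the terms of $Lg(5)$ with $j\ge7$ vanish modulo $5^5$, or modulo $5^4$ in the third case. Fixing the residue of $k$ modulo $5$, we obtain a polynomial congruence in $L$ and $i=\fl{k/5}$. In the first case these congruences are, modulo $5^5$,
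$$\begin{array}{ll}
L\equiv535i+1075i^2-625i^3&(k=5i),\\
L\equiv1+520i+2700i^2+1250i^3&(k=5i+2),\\
L\equiv3+1600i+1075i^2+625i^3&(k=5i+3).
\end{array}$$
In the second case, $k=5i+4$ gives $L\equiv1$ modulo $125$. Except in rows three and six, Hensel's lemma gives a unique solution for each residue of $k$, so the entries can be verified by substitution.
$$\begin{array}{l|c|l}
\ell&k\bmod5&\hbox{solution modulo }3125\\ \hline
25n+13&0&m\equiv-1052+945n-275n^2-250n^3\\
25n+3&2&m\equiv1+85n-1550n^2+500n^3\\
8\bmod25&3&\ell=125n+8,\quad m^2\equiv25-900n\\
125n+64&0&m\equiv859-335n+1025n^2-1000n^3-625n^4\\
125n+64&1&m\equiv603-520n+1175n^2-750n^3-1250n^4\\
14\bmod125&4&\ell\equiv14\\
315&1,\,2&m\equiv384,\ -1552\\
940&1,\,2&m\equiv1549,\ 268
\end{array}$$
For $\ell=3,8,14$, direct expansion gives the four zeros stated. Otherwise the table and Lemma~\ref{range} leave the $34$ pairs $(\ell,k)$, $k\le\ell$, listed below. For each we give a prime $p$ which does not divide $E(\ell,k)$. This is checked by the rule, valid for $0\le r,s<p$,
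$$E(ap+r,bp+s)\equiv E(r,s)E(a,b)+E(r,s+p)E(a,b-1)\pmod p.$$
\begin{itemize}
\item $p=11$: $(163,70)$, $(188,100)$, $(189,113)$, $(314,176)$, $(328,172)$, $(338,221)$, $(439,235)$, $(478,169)$, $(563,201)$, $(578,459)$, $(663,531)$, $(689,498)$, $(713,646)$, $(903,517)$, $(940,672)$, $(1113,741)$.
\item $p=13$: $(138,61)$, $(238,41)$, $(463,355)$, $(488,241)$, $(633,78)$, $(788,195)$, $(863,541)$, $(883,543)$.
\item With $p$ as subscript: $(453,159)_7$, $(633,563)_{563}$, $(688,575)_{113}$, $(728,394)_3$, $(883,598)_{199}$, $(988,710)_{709}$, $(1063,775)_{773}$, $(1288,920)_{919}$, $(1314,911)_{911}$, $(1488,1041)_{1039}$.\hfill$\Box$
\end{itemize}

\section{The icosahedron modulo five}\label{five}
From now on $(\ell,k)$ is exceptional with axis $u\notin I$, and we seek a contradiction. Let $\phi=(1+\sqrt5)/2$ and $\rho^2=\phi+2$, and take the $\rho a_i$ to be, in order, $(0,\phi,\pm1)$, $(\pm1,0,\phi)$, $(\phi,\pm1,0)$. The icosahedral invariants of degree at most six are generated by $(u,u)$ and $\prod t_i$. Evaluating at a vertex and at the midpoint of an edge gives
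\begin{equation}\label{moments}
\sum t_i^2=2,\qquad\sum t_i^4=\frac65,\qquad\sum t_i^6=\frac45-6\sqrt5\prod t_i.
\end{equation}
If $t_i^2=t_j^2$ with $i\ne j$, then $u$ lies in one of the $15$ mirror planes. These are all equivalent to $u_3=0$, where
\begin{equation}\label{mirror}
\rho(t_1,\dots,t_6)=(\phi u_2,\ \phi u_2,\ u_1,\ -u_1,\ \phi u_1+u_2,\ \phi u_1-u_2).
\end{equation}

Let $v$ be any extension of the $5$-adic valuation to $\overline\Q$. Then $v(\rho^2)=1/2$, $\phi$ reduces to $3$, and the $\rho a_i$ reduce to the six points of the null conic over $\F_5$. Any three of them are independent.

The vector $u$ is algebraic. Write $u=\mu u'$, where $u'$ is integral with non-zero reduction; then $v(\mu)\le0$ because $(u,u)=1$. Let $x_i\in\overline\F_5$ be the reduction of $(u',\rho a_i)$. Any four $x_i$ satisfy a linear relation with all coefficients in $\F_5^*$, and at most two vanish. The indices with $x_i\ne0$ are those where $v(t_i^2)$ takes its least value $-\sigma=2v(\mu)-1/2$. In particular
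\begin{equation}\label{four}
v(t_i^2)\le-1/2\quad\hbox{for at least four }i.
\end{equation}

Write $g(w)=\prod(1-sw)$, where $s$ runs over the squares of the positive zeros of $T_k^\ell$. The $s$ of valuation $-\sigma$ belong to a side of slope $-\sigma$ of the Newton polygon of $g$. Call a side {\it steep} if its slope is at most $-1/2$.

\begin{lemma}\label{sides}
Let $2\ell<5^6$. A steep side has length $n\le8$ and contains no point $(j,v(\gamma_j))$ other than its ends. If $n=5$ its slope is $-3/5$ or $-4/5$. If $n=5$ or $6$, one of the following holds:
\begin{itemize}
\item[(i)] it is the only steep side, and $\gamma_1,\gamma_2$ are integral;
\item[(ii)] it lies over $[1,6]$, it is the last steep side, $v(\gamma_1)=-1\le v(\gamma_2)$, and $\gamma_3,\gamma_4,\gamma_5$ are integral.
\end{itemize}
\end{lemma}
\begin{prf}
We have $v(\gamma_j)\ge-5$. An index $j>0$ on a steep side satisfies $v(\gamma_j)\le-j/2$ and $v(\gamma_j)<v(\gamma_{j-1})$. So $j\le10$, and $5$ divides $j(2\ell+1-2j)$ by (\ref{ratio}).

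Choose $1\le h\le5$ with $5\mid2\ell+1-2h$. One of $2\ell+1-2h$ and $2\ell-9-2h$ has valuation exactly one. By (\ref{gamma}), $v(\gamma_j)\ge-4$ for $j=5,8,9,10$, so $j\le8$ on a steep side. If $v(2\ell+1-2h)=1$, then $\gamma_3,\gamma_4,\gamma_5$ are integral. Otherwise $v(\gamma_{h+5})\ge v(\gamma_h)$ by (\ref{ratio}). So the indices on steep sides lie in $\{0,h,h+5\}$ or in $\{0,h,5\}$ respectively. Three on one side would make the slope an integer, giving $v(\gamma_{h+5})\le-6$ or $v(\gamma_5)\le-5$, which is impossible.

A steep side over $[h,h+5]$ has $v(\gamma_h)=-1$ and slope $-3/5$ or $-4/5$, so $h=1$ by convexity. This is (ii). A steep side over $[0,5]$ or $[0,6]$ is the only one and has slope greater than $-1$, so $v(\gamma_1)\ge0$ and $v(\gamma_2)\ge-1$. If $v(\gamma_2)=-1$, then $h=2$, $n=5$ and $v(\gamma_5)\ge-2$, and the side is not steep. This gives (i).
\end{prf}

\begin{prp}\label{small}
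If $\ell\le7812$, then $u$ points to the centre of an edge or a face.
\end{prp}
\begin{prf}
Let $n$ be the length of the side of slope $-\sigma$. By Lemma~\ref{sides}, the $s$ belonging to it, divided by one of them, reduce to the roots of $X^n-1$.

{\it Suppose $n\ne5$.} The ratios of the non-zero $x_i$ are $2n$-th roots of unity, and $x_i^2=x_j^2\ne0$ implies $t_i^2=t_j^2$. Divide the non-zero $x_i$ into classes modulo $\F_5^*$. We claim that there is only one class.

If $n\ne3,6$, up to four distinct classes are always independent over $\F_5$, because $X^2-2$, $X^4-2$ and $(X^7-1)/(X-1)$ are irreducible. If two classes occurred, one member of the smallest class and three indices outside it would contradict the four-term relation.

If $n=3$ or $6$ there are at most three classes. Since any three $x_i$ span the others, either there is one class, or no $x_i$ vanishes and there are three classes of two. In the latter case the $t_i^2$ are distinct: in (\ref{mirror}) the classes would be $\{1,2\},\{3,4\},\{5,6\}$, whereas $x_5,x_6$ are independent if $x_1,x_3$ are. So $n=6$ and the $t_i^2$ fill the side. By (i), $\sum s^2=\gamma_1^2-2\gamma_2$ is integral and all other $s$ have $v(s)>-1/2$. Then $v(\sum t_i^4)>-1$, contrary to (\ref{moments}).

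So there is one class, and the non-zero $x_i^2$ take at most two values. Two of the $t_i^2$ then coincide, and we may assume (\ref{mirror}). At most one of $x_1,x_3,x_5,x_6$ vanishes, so two of $t_1^2,t_3^2,t_5^2,t_6^2$ coincide. Thus $u$ lies in a second mirror plane, and is an axis of symmetry of $I$.

{\it Suppose $n=5$.} All non-zero $x_i^2$ are equal. At most one $x_i$ vanishes, since $x_5=x_6=0$ gives $x_1^2=-x_3^2$ and all pairs of axes are equivalent. The five $s$ of the side are the roots of a quintic which, because of its slope, is irreducible over $\Q_5(\sqrt5)$. If (\ref{mirror}) held, the affine map $s\mapsto\rho^{-2}-\phi^{-2}s$ would take $t_1^2$ to $t_3^2$, and so would permute these roots. But it has infinite order. Hence the $t_i^2$ are distinct, five of them fill the side, and the sixth has valuation greater than $-1/2$.

Case (i) now contradicts $\sum t_i^4=6/5$ as before. In case (ii) let $s_0$ be the root with $v(s_0)=-1$, and write $g(w)/(1-s_0w)=\sum\delta_jw^j$, so that $\delta_j=-\sum_{i>j}\gamma_is_0^{j-i}$. If $v(\gamma_6)=-4$, then $\delta_1,\delta_2$ are integral and we have the same contradiction.

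If $v(\gamma_6)=-5$, then $v(\delta_1)\ge0$, $v(\delta_2)=-1$ and $v(\delta_3)=-2$. So
$$\sum_{s\ne s_0}s^3=-\delta_1^3+3\delta_1\delta_2-3\delta_3$$
has valuation $-2$, and hence so has $\sum t_i^6$. But $\sigma=4/5$, so $v(\sqrt5\prod t_i)>-7/4$, contrary to (\ref{moments}).
\end{prf}

\section{Edges and faces}
\begin{prp}\label{sym}
No exceptional pair has its axis through the centre of an edge or a face.
\end{prp}
\begin{prf}
For an edge, $w^2-5w+5$ would divide $g$. But (\ref{gamma}) gives $g\equiv(1+w)^{\fl{k/2}}$ modulo $2$.

For a face, $t^2=(5\pm2\sqrt5)/15$ and $R=45y^2-15y+1$. So $y$ is a unit away from $3$ and $5$, and (\ref{main}) gives $\Sigma\ge0.2585\ell-\log(\ell+1)$. The norms of $T_2^2,T_2^3,T_2^4,T_4^4$ at $t$ are $-1/5$, $-1$, $-116/45$, $-5/81$. Applying (A) to $q>\ell/5$,
$$\Sigma\le\psi(\ell/5)+\log(2^2\cdot3^3\cdot5^2\cdot29)<0.208\ell+11.3.$$
Hence $\ell\le364$, that is $2\ell<3^6$.

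Now let $v$ be $3$-adic. We have $t^{-2}=3W$ with $W^2-10W+5=0$, so the reduction $\omega$ of $W$ satisfies $\omega^2=\omega+1$ and $\omega^4=-1$. The terms of least valuation in $g(3W)$ must cancel. Their indices satisfy $v(\gamma_j)\le-j$, so $j\le4$ by (\ref{gamma}) and (\ref{ratio}), and $3$ divides $j(2\ell+1-2j)$. There are three cases.

If $3\mid2\ell-5$, the indices lie in $\{0,3\}$ and the terms cannot cancel.

If $3\mid2\ell-3$, all of $0,2,3$ must occur. Then $3\gamma_3/\gamma_2=-(k-4)(k-5)/(4\ell-10)$ is a unit, so $3\mid k$ and this unit reduces to $-1$. But $\omega^2-\omega^3=-\omega\notin\F_3$.

If $3\mid2\ell-1$, then $v(\gamma_3)\ge v(\gamma_1)$, so the indices lie in $\{0,1,4\}$ and must be $0$ and $4$. Thus $v(\gamma_4/\gamma_1)\le-4$, which by (\ref{ratio}) needs $3^5\mid2\ell-7$, so $\ell=125$. But then $\gamma_1,\dots,\gamma_{10}$ are $5$-integral and there is no steep side, contrary to (\ref{four}).
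\end{prf}

\section{The general case}
\begin{prp}\label{general}
The axis of an exceptional pair is a vertex of $I$.
\end{prp}
\begin{prf}
If not, $\ell\ge7813$ by Propositions \ref{small} and \ref{sym}. By (\ref{moments}) some $t_i^2\ge3/5$, so Proposition~\ref{product} gives $m<0.633\ell$ and $k>0.367\ell$.

Since (\ref{four}) holds for every extension of the $5$-adic valuation, there is a $t=t_i$ such that at least two thirds of the conjugates of $t^2$ have valuation at most $-1/2$. By (\ref{ratio}) the steep sides have total length at most $2\log_52\ell$. So for this zero
$$d\le3\log_52\ell.$$

By Proposition~\ref{vert}, $t^2\ne1/5$. Nor is $t^2=1/15$: then $y=7/30$, and (\ref{main}) gives $\Sigma\ge k-\log(\ell+1)$, whereas (A) gives $\Sigma\le0.52k+4\log2\ell$. As $t^2$ is not $5$-integral, it follows that none of
\begin{equation}\label{forms}
y,\qquad t^2=1-4y,\qquad 2T_2^a/a=a-1-(4a-2)y\quad(2\le a\le10)
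\end{equation}
vanishes.

{\it The lower bound.} On $[0,1/4]$ the function $y^9(1-4y)^2|1-5y|$ has its local maxima at $1/6$ and $9/40$, and both are less than $e^{-20.1}$. By (\ref{norm}) we can therefore write $D=1.675+\delta$ with $\delta\ge0$, and $-\av{\log y}\ge1.675-\delta/3$. So (\ref{main}) gives
$$\Sigma\ge0.1443\ell+0.078\ell\delta-\log(\ell+1).$$

{\it The upper bound.} For a prime $p>k/4$ we have $a\le10$ and $p>d$. Let $\epsilon(p)$ be the proportion of $p$-adic roots of $R$ for which one of the numbers (\ref{forms}) is not a unit. These roots reduce to at most twelve points of $\PP^1$, including $\infty$.

A point which receives $j\ge1$ roots contributes a factor $p$ to the leading coefficient of $R$, or to the resultant of $R$ with the corresponding linear form. It also contributes $p^{j-1}$ to the discriminant, being a common zero of order at least $j-1$ of the two partial derivatives of the binary form $R$ modulo $p$. Since the real roots lie in $(0,1/4)$, we obtain
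$$\sum_{p>k/4}\epsilon(p)\log p\le(2d-2)D+12D+\log9!<(2d+10)D+13.$$

Let $J$ be a set of real numbers $q$ on which $b=1$ and $b'$ is odd. By (A) and (B), for primes $p>k/4$ we have $\beta(p)-\nu(p)\le\epsilon(p)$, and $\beta(p)-\nu(p)\le\epsilon(p)-1$ if $p\in J$. Allowing every higher prime power up to $2\ell$ to be bad,
$$\Sigma\le\psi(k/4)-\sum_{q\in J}\Lambda(q)+1.43\sqrt{2\ell}+(2d+10)D+13.$$
We take, omitting empty intervals,
$$J=\begin{cases}(k'/6,k'/5]\cup(k'/4,k]&\hbox{if }k\le\ell/2,\\ (k'/4,k'/3]&\hbox{if }\ell/2<k\le2\ell/3,\\ (k/2,k'/3]\cup(k'/2,k]&\hbox{if }k>2\ell/3.\end{cases}$$
In each case the length of $J$ is at least $k/4-\ell/18$. The first interval lies below $\ell/2$ and the second below $\ell$, so (\ref{psi}) gives
$$\Sigma\le\ell/18+5.71\sqrt\ell+(2d+10)(1.675+\delta)+13.$$

As $2d+10<0.078\ell$, the two bounds imply
$$0.0887\ell\le5.71\sqrt\ell+1.675(6\log_52\ell+10)+13+\log(\ell+1).$$
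At $\ell=7813$ the left side exceeds $690$ and the right side is less than $610$, and the left side grows faster. This is the required contradiction.
\end{prf}

We can now complete the proof of the Theorem. By Propositions \ref{vert} and \ref{general}, the exceptional pairs are $(3,2)$, $(8,3)$, $(14,4)$ and $(14,9)$, and their axes are vertices. So Proposition~\ref{count} gives the bound whenever $\ell\ne3,8,14$.

In those three degrees Proposition~\ref{count} applies outside the cases excluded in the statement. If the bound fails, $f$ vanishes on every icosahedron with vertex $e$, and so on the circle $(e,x)=1/\sqrt5$. Its Fourier expansion about $e$ then involves only orders $m$ with $P_\ell^m(1/\sqrt5)=0$, which are those listed. Conversely, these harmonics vanish on the circles $(e,x)=\pm1/\sqrt5$ and at $\pm e$, hence on every such icosahedron.\hfill$\Box$

\section{Appendix: The sextic invariant}
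In degree three, Hitchin distinguishes two, one and no icosahedra by the sign of a sextic invariant $J$. It is characterized by restricting to a positive multiple of $\sigma_3^2$ on the cubics which vanish on $I$. These form the four-dimensional permutation representation of $A_5$, with elementary symmetric functions $\sigma_i$. The explicit formula in the arXiv version of \cite{H1} needs correcting: it is negative for ${\rm Re}(x_1+ix_2)^3$, which does vanish on an icosahedron.

Write $f=\sum f_{ijk}x_ix_jx_k$ with $f_{ijk}$ symmetric, and put $M_{ij}=\sum f_{ikl}f_{jkl}$. A correct formula is
$$J=19\tr M\,\tr M^2-2(\tr M)^3-30\tr M^3.$$
Indeed, its restriction is a combination of $\sigma_2^3$, $\sigma_2\sigma_4$ and $\sigma_3^2$. For ${\rm Re}(x_1+ix_2)^3$, where $\sigma_3=\sigma_4=0$, the eigenvalues of $M$ are proportional to $(1,1,0)$. For $x_1(5x_3^2-(x,x))$, where $\sigma_3=0\ne\sigma_4$, they are proportional to $(13,1,16)$. In both cases $J=0$, while $J(x_1x_2x_3)>0$.

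\end{document}
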